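\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,esint,enumerate}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Os}{\mathscr O}
\newcommand{\one}{\mathbf 1}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

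\title[Oscillating coefficients and matrix weights]{Fredholm Theory of Singular Integral Operators with Oscillating Coefficients on Matrix-Weighted Spaces over Carleson Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the singular integral operator $aP+Q$ is Fredholm on $L^p$ with an arbitrary matrix $A_p$ weight over an arbitrary Carleson Jordan curve, and we compute its index. The scalar coefficient $a$ may be any bounded function with finitely many singular points $t$, near which $|a'(\tau)|\lesssim|\tau-t|^{-1}$. The curve, the weight and the coefficient enter through one explicit sequence of matrices at each singular point, and the decisive condition is that the dichotomy spectrum of this sequence contain no integer.

For scalar coefficients of this class, the result solves the problem of treating the three oscillations together. B\"ottcher, Karlovich and Rabinovich [J. Operator Theory 2000] posed this problem and solved it when all data oscillate slowly. We assume no slow oscillation.

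For piecewise continuous coefficients, we extend the theory of B\"ottcher and Karlovich [Trans. Amer. Math. Soc. 1999] from scalar weights to $m\times m$ matrix weights. Each jump contributes a union of $m$ leaves to the essential spectrum, one for each singular value of the quotients of reducing operators. We also obtain a symbol calculus for the algebra generated by these operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be the Cauchy singular integral on a Jordan curve $\Gamma$, and let $P:=\frac12(I+S)$ and $Q:=\frac12(I-S)$. The Fredholm theory of $aP+Q$ on a weighted $L^p$ space has to account for three kinds of irregular behaviour:
\begin{enumerate}[\rm(i)]
\item\label{curve} the curve may spiral, at a rate that changes from scale to scale;
\item\label{weight} the weight may degenerate without resembling any power;
\item\label{coef} the coefficient may oscillate without having one-sided limits.
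\end{enumerate}
We arrange the earlier work according to the combinations that it permits.

\subsubsection*{General curves and weights: \eqref{curve} and \eqref{weight}}
For smooth curves and power weights, Widom \cite{Wid} and Gohberg and Krupnik \cite{GK} found that a jump of $a$ produces a circular arc in the essential spectrum. Spitkovsky \cite{Spi} showed that a general Muckenhoupt weight can thicken this arc into a horn. B\"ottcher and Karlovich \cite{BK97,BK99} then settled the case of all Carleson curves and all scalar $A_p$ weights. There the arc becomes a \emph{leaf}, a set described by one concave and one convex function. Extensions to other Banach function spaces can be found in \cite{Kar03,Kar08}. These results concern piecewise continuous coefficients.

\subsubsection*{Oscillating coefficients: \eqref{curve} and \eqref{coef}}
The Riemann boundary value problem with an oscillating coefficient was studied by Kats \cite{Kats}, and the problem on non-smooth curves by Seifullaev \cite{Sei}. Both features occur in \cite{Kut}. This theory counts solutions with prescribed pointwise growth, using the asymptotics of the Cauchy integral of $\log a$. Fredholmness on $L^p$ is a different matter, since it requires estimates that are uniform over all ranges of scales.

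\subsubsection*{The three oscillations together: \eqref{curve}, \eqref{weight} and \eqref{coef}}
For scalar weights and any $a\in L^\infty$, Simonenko's theorem \cite{Sim,BK97} identifies Fredholmness with the existence of a Wiener--Hopf factorisation. It leaves open which data have such a factorisation. B\"ottcher, Karlovich and Rabinovich \cite{BKR} called a theory unifying the three ``forces'' above one of the great challenges of the subject. They developed such a theory, by the method of limit operators, when the curve, the weight and the coefficients all oscillate slowly. In that situation the data are almost constant on long ranges of scales and can be frozen there. We know of no explicit criterion, on general curves with general weights, for coefficients that change by a definite amount on every dyadic scale.

\subsubsection*{Matrix weights}
Nazarov, Treil and Volberg \cite{NT,TV,Vol} identified the matrix weights for which the Hilbert transform is bounded. Claro et al.\ \cite{CMNPR} have carried the sufficiency of the matrix $A_p$ condition over to spaces of homogeneous type, by the convex body domination of \cite{NPTV}. To our knowledge, the corresponding Fredholm theory has not been developed, even for a single jump on the circle.

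\subsection{Scope of this paper}

We allow every Carleson Jordan curve, every $p\in(1,\infty)$ and every $m\times m$ matrix $A_p$ weight, with the norm written as $\|Vf\|_{L^p}$. The coefficient is a bounded scalar function with $|a'(\tau)|\lesssim|\tau-t|^{-1}$ near each of finitely many points $t$. This scale-invariant condition admits jumps, whirls such as $|\tau-t|^{i}$, and any bounded Lipschitz function of $\log|\tau-t|$ on either side of $t$.

Let $r_j$ be dyadic radii, and let $A_j$ be a reducing operator of $V$ on $\{|\tau-t|\le r_j\}$. The three oscillations combine into the matrices
\begin{equation}\label{eq:intro}
B_j:=\bigg|\exp\bigg(-\frac1{2\pi i}\int_{|\tau-t|>r_j}\frac{\log a(\tau)}{\tau-t}\,d\tau\bigg)\bigg|\,A_j .
\end{equation}
The $\ell$-th singular value of $B_kB_j^{-1}$ has a lower and an upper rate of exponential decay in $k-j$, and these rates bound an interval $[\alpha_\ell,\beta_\ell]$. Our main result, Theorem \ref{thm:main}, deals with one singular point. It says that $aP+Q$ is Fredholm if and only if $a$ is bounded away from zero, its truncated winding numbers are bounded, and
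\[
\bigcup_{\ell=1}^m[\alpha_\ell,\beta_\ell]\quad\text{contains no integer}.
\]
The integer parts of the $\alpha_\ell$ then give the dimensions of the kernel and the cokernel. Theorem \ref{thm:several} gives the criterion and the index for finitely many singular points.

The criterion appears to be new already for $m=1$, and its specialisation to jumps appears to be new for $m\ge2$. Systems are covered when their coefficients are piecewise continuous. We do not treat systems with oscillating coefficients, or curves with self-intersections.

\subsection{An overview of results and methods}

\subsubsection*{The preparatory part} consists of Sections \ref{sec:weights} through \ref{sec:canonical}. Section \ref{sec:weights} collects the facts that we need on matrix weights and Toeplitz operators. Section \ref{sec:dich} puts the theory of exponential dichotomies into a form suited to reducing operators. Its ideas are due to Sacker and Sell \cite{SS}, Coppel \cite{Cop}, and Bochi and Gourmelon \cite{BG}. Section \ref{sec:canonical} constructs a sectionally holomorphic solution $\Omega$ of $a\Omega_+=\Omega_-$, whose modulus is comparable to the scalar factor in \eqref{eq:intro} on whole planar annuli.

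\subsubsection*{The main part} consists of Sections \ref{sec:main} through \ref{sec:examples}. For differential operators, the relation between dichotomies and Fredholmness goes back to Palmer \cite{Pal}. Section \ref{sec:main} establishes it for $aP+Q$. For sufficiency, we correct $\Omega$ by different powers of $z-t$ on different subspaces of $\C^m$ and prove that this produces a new matrix $A_p$ weight. For necessity, we cut $\Omega$ off to a range of scales by a rational function with two poles. The error is then governed by the two end scales alone, which forces a dichotomy. In Section \ref{sec:PC} we deduce the description by leaves (Theorem \ref{thm:PC}) and the symbol calculus (Corollary \ref{cor:symbol}). Section \ref{sec:examples} contains examples.

\subsection{Notation}

Throughout, $\Gamma$ is a rectifiable Jordan curve, oriented counterclockwise, with interior $D^+\ni0$ and exterior $D^-$. A \emph{ball} is a set $\Gamma(x,r):=\{\tau\in\Gamma:|\tau-x|\le r\}$ with $x\in\Gamma$. We assume the Carleson condition $|\Gamma(x,r)|\lesssim r$, where $|E|$ is the length of $E$. The reverse inequality holds for $r\le\operatorname{diam}\Gamma$ by connectedness.

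Integrals without a differential, averages $\fint$ and the norms $\|\cdot\|_p$ refer to arc length. So does the word \emph{Lipschitz} for functions on $\Gamma$, while $v':=dv/d\tau$. We write
\[
\Ca f(z):=\frac1{2\pi i}\int_\Gamma\frac{f(\tau)}{\tau-z}\,d\tau\quad(z\notin\Gamma),\qquad
Sf(x):=\frac1{\pi i}\,\mathrm{p.v.}\!\int_\Gamma\frac{f(\tau)}{\tau-x}\,d\tau .
\]
If $F$ is defined on $\C\setminus\Gamma$, then $F_\pm$ denote its restrictions to $D^\pm$ and also their boundary values. The winding number about the origin is denoted by $\wind$.

Once $t\in\Gamma$ is fixed, we put, for $j\in\N:=\{0,1,\ldots\}$,
\begin{gather*}
r_j:=2^{-j}\max_{\tau\in\Gamma}|\tau-t|,\qquad \Gamma_j:=\Gamma(t,r_j),\qquad\Delta_j:=\Gamma_j\setminus\Gamma_{j+1},\\
\mathbb A_j:=\{z\in\C:r_{j+1}\le|z-t|\le r_j\}.
\end{gather*}
Thus $|\Delta_j|\sim|\Gamma_j|\sim r_j$. Constants in $\lesssim$ and $\sim$ may depend on $\Gamma$, $p$, $m$, $V$, $a$ and $t$, but not on scales, vectors or test functions.

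\section{Matrix weights and Toeplitz operators}\label{sec:weights}

Subsection \ref{ss:Ap} recalls the matrix $A_p$ condition. Subsection \ref{ss:Toep} checks that some familiar facts about Toeplitz operators remain true with matrix weights.

\subsection{Reducing operators and the $\A_p$ condition}\label{ss:Ap}

Fix $p\in(1,\infty)$. A \emph{matrix weight} is a measurable $V:\Gamma\to GL_m(\C)$ with $|V|\in L^p$ and $|V^{-1}|\in L^{p'}$. The space $X:=L^p(V)$ consists of the $\C^m$-valued functions with $\|f\|_X:=\|Vf\|_p<\infty$, so that $L^\infty\subset X\subset L^1$. For $E\subset\Gamma$ of positive length,
\[
\nu_E(e):=\|\one_EVe\|_p
\]
is a norm on $\C^m$. By John's theorem, there is an invertible matrix $A_E$, called a \emph{reducing operator}, with $\nu_E(e)\sim|A_Ee|$. We do not normalise by $|E|$.

\begin{definition}
We write $V\in\A_p$ if, for all balls $K$ and all $f\in X$,
\begin{equation}\label{eq:Ap}
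\nu_K\bigg(\fint_Kf\bigg)\lesssim\|\one_Kf\|_X .
\end{equation}
\end{definition}

By duality in $L^p$, the best constant in \eqref{eq:Ap} for a given $K$ is comparable to
\begin{equation}\label{eq:Apconst}
|K|^{-1}\|\one_KA_KV^{-1}\|_{p'} .
\end{equation}
By \cite[Lemma 2.5]{BCHYY}, applied in the arc length parameter, this is in turn comparable to Roudenko's quantity \cite{Rou}
\[
\bigg(\fint_K\Big(\fint_K|V(x)V(y)^{-1}|^{p'}|dy|\Big)^{p/p'}|dx|\bigg)^{1/p}.
\]
Hence $V\in\A_p$ means that $(V^*V)^{p/2}$ is a matrix $A_p$ weight in the usual sense.

\begin{theorem}[\cite{Dav,CMNPR}]\label{thm:S}
The operator $S$ is bounded on $L^2$. If $V\in\A_p$, then it extends from $L^\infty$ to a bounded operator on $L^p(V)$.
\end{theorem}

The first assertion is David's theorem. The second follows from \cite[Theorem 3]{CMNPR}, by which $L^2$-bounded Calder\'on--Zygmund operators on a space of homogeneous type are bounded with matrix $A_p$ weights. One applies it to the real and imaginary parts of the kernel $(\tau-x)^{-1}$, after identifying $\C^m$ with $\R^{2m}$ and absorbing the unit tangent into the function.

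From now on, $V\in\A_p$.

\begin{lemma}\label{lem:Ap}
Let $K=\Gamma(x,r)$ with $r\le\operatorname{diam}\Gamma$, and let $\theta(\tau):=r/(r+|\tau-x|)$.
\begin{enumerate}[\rm(i)]
\item\label{it:strong} We have $\fint_K\nu_K(f(\zeta))\,|d\zeta|\lesssim\|\one_Kf\|_X$.
\item\label{it:doubling} If $E\subset K$ and $|E|\gtrsim|K|$, then $\nu_E\sim\nu_K$.
\item\label{it:tails} For $e\in\C^m$ and scalar functions $g$,
\[
\|\theta e\|_X\lesssim\nu_K(e),\qquad \frac{\nu_K(e)}r\int_\Gamma\theta|g|\lesssim\|ge\|_X .
\]
\item\label{it:dual} The inverse transpose $V^{-\top}$ belongs to $\A_{p'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{it:strong} follows from H\"older's inequality and the bound on \eqref{eq:Apconst}. Part \eqref{it:doubling} is \eqref{eq:Ap} for $f=\one_Ee$. Part \eqref{it:dual} holds because the averaging operators are symmetric for the pairing $\int f^\top g$.

For \eqref{it:tails}, let $v:=|Ve|$ with $e\neq0$. Testing \eqref{eq:Ap} on functions $ge$ shows that $v^p$ is a scalar $A_p$ weight, uniformly in $e$. The Hardy--Littlewood maximal operator $\mathcal M$ of $\Gamma$ is therefore bounded for the norms $\|gv\|_p$ and $\|g/v\|_{p'}$; see \cite{Cal}. Since $\theta\lesssim\mathcal M\one_K$, we get $\|\theta v\|_p\lesssim\nu_K(e)$ and
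\[
\|\theta/v\|_{p'}\lesssim\|\one_K/v\|_{p'}\lesssim r/\nu_K(e).
\]
H\"older's inequality now gives the second estimate in \eqref{it:tails}.
\end{proof}

\subsection{Hardy spaces and Toeplitz operators}\label{ss:Toep}

Laurent polynomials are dense in $C(\Gamma)$ by Walsh's theorem, and hence in $X$. On them, $P$ keeps the nonnegative powers and $Q$ the negative ones. Thus $P$ and $Q$ are complementary projections of $X$, and we put $X_+:=PX$ and $X_-:=QX$. The commutator of $P$ with a scalar Laurent polynomial has finite rank, so its commutator with a continuous scalar function is compact.

Let $\mathcal A_\pm$ be the class of functions that are continuous on $\overline{D^\pm}$ and holomorphic in $D^\pm$, where those in $\mathcal A_-$ must also vanish at infinity. Given $t\in\Gamma$, let $\mathcal A^M_\pm$ be the subclass of functions that are $O(|z-t|^M)$ at $t$. A \emph{peak function} at $t$ is a scalar $\varphi\in\mathcal A_+$ with $\varphi(t)=1$ and $|\varphi|<1$ elsewhere. One exists by Carath\'eodory's theorem on conformal maps.

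\begin{lemma}\label{lem:dense}
For each $M\in\N$, the $\C^m$-valued functions in $\mathcal A^M_\pm$ form a dense subspace of $X_\pm$.
\end{lemma}

\begin{proof}
For $M=0$, this follows from Mergelyan's theorem, in the variable $z$ or $1/z$. Approximating $1-\varphi^n$, we find polynomials $u_n$ with $u_n(t)=0$ that tend boundedly to $1$ on $\Gamma\setminus\{t\}$. If $f\in\mathcal A_+$, then $u_n^Mf\in\mathcal A^M_+$, and $u_n^Mf\to f$ in $X$ by dominated convergence. For $X_-$, use polynomials in $1/z$ in the same way.
\end{proof}

For scalar $a\in L^\infty$, the \emph{Toeplitz operator} $T(a):=Pa|_{X_+}$ acts on $X_+$. We have
\begin{equation}\label{eq:equiv}
\begin{gathered}
aP+Q=(PaP+Q)(I+QaP),\qquad aQ+P=(QaQ+P)(I+PaQ),\\
Qa+P=(I+QaP)(QaQ+P),
\end{gathered}
\end{equation}
and $I+QaP$ and $I+PaQ$ are invertible. In particular, $T(a)$ and $aP+Q$ are Fredholm simultaneously and have the same defect numbers.

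\begin{lemma}\label{lem:Toep}
Let $a,b\in L^\infty$ be scalar.
\begin{enumerate}[\rm(i)]
\item\label{it:prod} Suppose that $b$ is continuous, or that $b$ is continuous on $\Gamma\setminus\{t\}$ and $a$ is continuous at $t$. Then $T(ab)$, $T(a)T(b)$ and $T(b)T(a)$ agree modulo compact operators.
\item\label{it:cont} If $b$ is continuous and has no zeros, then $T(b)$ is Fredholm of index $-m\wind b$.
\item\label{it:below} If $T(a)$ is Fredholm, then $|a|$ is bounded away from zero on the set of points where $a$ is continuous.
\item\label{it:adj} If $T(a)$ is Fredholm and $1/a\in L^\infty$, then $T(1/a)$ is Fredholm for the exponent $p'$ and the weight $V^{-\top}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:prod}: The differences are $PaQbP$ and $PbQaP$, which are compact if $b$ is continuous. In the other case we may assume that $a(t)=0$. Take a continuous $\chi$, equal to $1$ near $t$, with $\|a\chi\|_\infty<\varepsilon$. Since $(1-\chi)b$ is continuous, the differences agree modulo compact operators with $Pa\chi QbP$ and $PbQ\chi aP$. These have norm $O(\varepsilon)$.

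\eqref{it:cont}: By \eqref{it:prod}, $T(1/b)$ is a regulariser. The index is found by a homotopy from $b$ to a power of $\tau$.

\eqref{it:below}: There are a constant $C$ and a compact operator $\mathcal K$ with $\|f\|_X\le C\|af\|_X+\|\mathcal Kf\|_X$ on $X_+$. Let $\varphi$ peak at a point $x$ of continuity, fix $e\ne0$, and let $f_n:=\varphi^ne/\|\varphi^ne\|_X$. The norm of $f_n$ outside any neighbourhood of $x$ tends to zero. Hence $f_n\to0$ weakly, and $1\le C|a(x)|$.

\eqref{it:adj}: For the pairing $\int f^\top g\,d\tau$, the dual of $X$ is $L^{p'}(V^{-\top})$, and the adjoint of $aP+Q$ is $Qa+P$. By \eqref{eq:equiv}, the operator $aQ+P=a(a^{-1}P+Q)$ is Fredholm on this dual space.
\end{proof}

\section{The dichotomy spectrum of a sequence of matrices}\label{sec:dich}

We need three descriptions of an exponential dichotomy. The one by singular values appears in our criterion. A summation inequality is what Fredholmness will give us, and a splitting of $\C^m$ is what we use to solve the equation.

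\begin{definition}\label{def:spec}
A sequence $(B_j)_{j\in\N}$ in $GL_m(\C)$ is \emph{regular} if $|B_{j+1}e|\sim|B_je|$ for all $j$ and $e$. For $j\le k$, let $s_1(j,k)\ge\cdots\ge s_m(j,k)$ be the singular values of $B_kB_j^{-1}$. The \emph{indices} of a regular sequence are
\begin{align*}
\alpha_\ell&:=\sup\{\alpha:\ s_\ell(j,k)\lesssim2^{-\alpha(k-j)}\text{ for all }j\le k\},\\
\beta_\ell&:=\inf\{\beta:\ s_\ell(j,k)\gtrsim2^{-\beta(k-j)}\text{ for all }j\le k\},
\end{align*}
where the constants may depend on $\alpha$ and $\beta$. Its \emph{dichotomy spectrum} is $\Sigma:=\bigcup_{\ell=1}^m[\alpha_\ell,\beta_\ell]$.
\end{definition}

The indices are finite and nondecreasing in $\ell$, and $\alpha_\ell\le\beta_\ell$. They do not change if the norms $|B_j\cdot|$ are replaced by uniformly equivalent ones. Replacing $B_j$ by $2^{-\sigma j}B_j$ adds $\sigma$ to each of them.

\begin{theorem}\label{thm:dich}
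For a regular sequence, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item\label{d1} We have $0\notin\Sigma$.
\item\label{d2} There are $C$ and $j_0$ such that, for all $e\in\C^m$ and $k\ge j\ge j_0$,
\begin{equation}\label{eq:sum}
\sum_{i=j}^k|B_ie|^p\le C\big(|B_je|^p+|B_ke|^p\big).
\end{equation}
\item\label{d3} Let $G:=\{e:\sup_j|B_je|<\infty\}$. For every complement $F$ of $G$, there is $\varepsilon>0$ such that, for $j\le k$, $f\in F$ and $g\in G$,
\[
|B_kg|\lesssim2^{-\varepsilon(k-j)}|B_jg|,\qquad|B_jf|\lesssim2^{-\varepsilon(k-j)}|B_kf|.
\]
\end{enumerate}
In this case, $\dim G=\#\{\ell:\alpha_\ell>0\}$ and $|B_j(f+g)|\sim|B_jf|+|B_jg|$.
\end{theorem}

Thus $\Sigma$ is the spectrum of Sacker and Sell \cite{SS}, up to sign and normalisation. The proof combines standard arguments on dichotomies (compare \cite{Cop,SS}) with the following result.

\begin{lemma}[Bochi--Gourmelon {\cite[Section 2]{BG}}]\label{lem:BG}
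Let $\sigma$ be a homeomorphism of a compact Hausdorff space $\mathcal H$, let $C:\mathcal H\to GL_d(\R)$ be continuous, and put $C^n(x):=C(\sigma^{n-1}x)\cdots C(x)$. Suppose that the ratio of the $(i+1)$-th to the $i$-th singular value of $C^n(x)$ decays exponentially in $n$, uniformly in $x$. Then there is a continuous invariant splitting $\R^d=E_x\oplus E'_x$ with $\dim E_x=i$ such that $|C^n(x)u'|/|C^n(x)u|$ decays exponentially, uniformly in $x$ and in unit vectors $u\in E_x$ and $u'\in E'_x$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
\eqref{d1} $\Rightarrow$ \eqref{d2}: Let $\ell:=\#\{i:\beta_i<0\}$. Then $\alpha_{\ell+1}>0$ if $\ell<m$. Hence, for some $\varepsilon>0$,
\begin{equation}\label{eq:gap}
s_\ell(j,k)\gtrsim2^{\varepsilon(k-j)},\qquad s_{\ell+1}(j,k)\lesssim2^{-\varepsilon(k-j)},
\end{equation}
where one inequality is absent if $\ell\in\{0,m\}$.

Let $\mathcal H$ be the set of two-sided sequences $(C_i)_{i\in\Z}$ that are termwise limits of $(B_{j+i+1}B_{j+i}^{-1})_i$ along a sequence of indices $j\to\infty$. By regularity, $\mathcal H$ is compact, and the shift is a homeomorphism of it. The singular values of the products $C_{k-1}\cdots C_j$ inherit \eqref{eq:gap}. Apply Lemma \ref{lem:BG} with $d=2m$ and $i=2\ell$, or take the trivial splitting if $\ell\in\{0,m\}$.

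The angle between $E_x$ and $E'_x$ is bounded below. So the singular values of a product are comparable to those of its two restrictions taken together, and for long products the $2\ell$ largest come from $E_x$. By \eqref{eq:gap}, nonzero vectors of $E_x$ grow exponentially in forward time, and those of $E'_x$ in backward time. Therefore no nonzero vector has a bounded two-sided orbit.

It follows that there is $L\ge1$ such that
\begin{equation}\label{eq:noncrit}
2|B_je|\le\max_{|i-j|\le L}|B_ie|\qquad(j\ge L,\ e\in\C^m).
\end{equation}
Otherwise, for each $L$ we could find $j_L\ge L$ and $e_L$ with $|B_{j_L}e_L|=1$ and $|B_ie_L|\le2$ for $|i-j_L|\le L$. A subsequence would then give an element of $\mathcal H$ and a unit vector with a bounded orbit.

Now let $L\le j\le i\le k$ and $e\ne0$. Starting at $i$, use \eqref{eq:noncrit} repeatedly to move by at most $L$ and at least double the norm of $e$. No index is visited twice, so we eventually leave $[j,k]$. This takes at least $\min(i-j,k-i)/L$ steps and ends within distance $L$ of $j$ or $k$. By regularity,
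\[
|B_ie|\lesssim2^{-\min(i-j,k-i)/L}\big(|B_je|+|B_ke|\big),
\]
and \eqref{eq:sum} follows.

\eqref{d2} $\Rightarrow$ \eqref{d3}: By regularity, we may take $j_0=0$, and also $C>1$. Let $g\in G$ and $u_i:=|B_ig|^p$. By \eqref{eq:sum}, the series $\sum u_i$ converges. Letting $k\to\infty$, we see that its tails $U_j:=\sum_{i\ge j}u_i$ satisfy $U_j\le Cu_j$. Hence $U_{j+1}\le(1-1/C)U_j$, and $u_k\le C(1-1/C)^{k-j}u_j$.

Next let $0\ne f\in F$ and $u_i:=|B_if|^p$. This sequence is unbounded. By compactness of the unit sphere of $F$, there is $J$, independent of $f$, with $\max_{i\le J}u_i>2Cu_0$. For $k\ge J$, the sums $U_k:=\sum_{i\le k}u_i$ satisfy
\[
U_k\le Cu_0+Cu_k\le\tfrac12U_k+Cu_k .
\]
By regularity, $U_k\le C'u_k$ for all $k$. Hence $U_{k-1}\le(1-1/C')U_k$, and $u_j\le C'(1-1/C')^{k-j}u_k$.

\eqref{d3} $\Rightarrow$ \eqref{d1}: The matrix $B_kB_j^{-1}$ expands on $B_jF$ and contracts on $B_jG$. The min-max principle gives \eqref{eq:gap} with $\ell=\dim F$. This proves \eqref{d1} and the formula for $\dim G$.

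Finally, choose $L$ with $|B_{j+L}g|\le\frac12|B_jg|$ and $|B_jf|\le\frac12|B_{j+L}f|$ for all $j$, $f$ and $g$. Then
\[
|B_jf|\le\tfrac12|B_{j+L}(f+g)|+\tfrac14|B_jg|\le C''|B_j(f+g)|+\tfrac14|B_jf|,
\]
which gives the last assertion of Theorem \ref{thm:dich}.
\end{proof}

\begin{corollary}\label{cor:split}
Suppose that $\Sigma\cap\Z=\varnothing$, and let $\kappa_\ell:=\lfloor\alpha_\ell\rfloor$. There are $\varepsilon>0$ and a decomposition $\C^m=\bigoplus_{n\in\Z}E_n$, with projections $\pi_n$, such that $\dim E_n=\#\{\ell:\kappa_\ell=n\}$,
\begin{equation}\label{eq:proj}
|B_j\pi_ne|\lesssim|B_je|\qquad(e\in\C^m),
\end{equation}
and, for $e\in E_n$ and $j\le k$,
\begin{equation}\label{eq:rates}
2^{-(n+1-\varepsilon)(k-j)}|B_je|\lesssim|B_ke|\lesssim2^{-(n+\varepsilon)(k-j)}|B_je| .
\end{equation}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:dich} to each sequence $(2^{nj}B_j)_j$. The resulting spaces $G_n$ decrease in $n$, and $\dim G_n=\#\{\ell:\kappa_\ell\ge n\}$. Let $E_n$ be a complement of $G_{n+1}$ in $G_n$. Then $E_n$ lies in $G_n$ and in the complement $\bigoplus_{i\le n}E_i$ of $G_{n+1}$, which gives \eqref{eq:rates}. The projections $\sum_{i\ge n}\pi_i$ are bounded uniformly in $j$ by the last assertion of the theorem. Taking differences gives \eqref{eq:proj}.
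\end{proof}

\section{The canonical function of an oscillating coefficient}\label{sec:canonical}

This section does not involve the weight. We fix $t\in\Gamma$, solve the homogeneous Riemann problem away from $t$, and estimate the solution. Estimates of this type are familiar from \cite{Kats,Sei,Kut}. We prove the version that we need, which has bounded error and holds on both sides of the curve at once.

\begin{definition}\label{def:O}
The class $\Os_t$ consists of the bounded, locally Lipschitz functions $a:\Gamma\setminus\{t\}\to\C$ with $|a'(\tau)|\lesssim|\tau-t|^{-1}$. We call $a$ \emph{invertible} if $\inf|a|>0$. In that case, let $h$ be a continuous branch of $\log a$ on $\Gamma\setminus\{t\}$, and put
\[
w_j:=\frac1{2\pi i}\int_{\Gamma\setminus\Gamma_j}h'(\tau)\,d\tau,\qquad
\rho_j:=\bigg|\exp\bigg(-\frac1{2\pi i}\int_{\Gamma\setminus\Gamma_j}\frac{h(\tau)}{\tau-t}\,d\tau\bigg)\bigg| .
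\]
\end{definition}

The $w_j$ are the truncated winding numbers of $a$. The $\rho_j$ do not depend on the branch, because $|\tau-t|$ has the same value at both ends of each component of $\Gamma\setminus\Gamma_j$. Note that $h$ may be unbounded.

\begin{theorem}\label{thm:Omega}
Let $a\in\Os_t$ be invertible, and let $\psi(\tau):=(\tau-t)h'(\tau)$. There is a holomorphic function $\Omega$ on $\C\setminus\Gamma$, with $\Omega(\infty)=1$, such that $\Omega_\pm$ are continuous and have no zeros on $\overline{D^\pm}\setminus\{t\}$, and
\begin{equation}\label{eq:Omega}
a\Omega_+=\Omega_-\quad\text{on }\Gamma\setminus\{t\},\qquad (z-t)\frac{\Omega'(z)}{\Omega(z)}=-\Ca\psi(z).
\end{equation}
If $\sup_j|w_j|<\infty$, then $\rho_{j+1}\sim\rho_j$ and
\begin{equation}\label{eq:size}
|\Omega_\pm|\sim\rho_j\quad\text{on }\mathbb A_j\cap\overline{D^\pm}.
\end{equation}
In that case $\Omega$ and $1/\Omega$ grow at most like a power of $|z-t|^{-1}$ at $t$.
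\end{theorem}

We first estimate Cauchy integrals of Lipschitz functions. Distant parts of a Carleson curve may nearly touch, so these functions need not be Lipschitz for the Euclidean distance.

\begin{lemma}\label{lem:Lip}
Let $v$ be Lipschitz on $\Gamma$. Then $(\Ca v)_\pm\in\mathcal A_\pm$, and
\begin{equation}\label{eq:Cv}
(\Ca v)_+-(\Ca v)_-=v,\qquad(z-t)(\Ca v)'(z)=\Ca[(\tau-t)v'](z).
\end{equation}
If $v$ is supported in $\Gamma(t,r)$, with $|v|\le1$ and $|v'|\le1/r$, then $|\Ca v|\lesssim1$ on $\C\setminus\Gamma$.
\end{lemma}

\begin{proof}
If $v$ is a Laurent polynomial, then $\Ca v=Pv$ in $D^+$, $\Ca v=-Qv$ in $D^-$, and $(Qv)'=Q(v')$. For $x\in\Gamma$, the function $Qv-Qv(x)$ has the value $-Qv(x)$ at infinity. The maximum principle therefore gives $|Qv(x)|\le\|Q(v')\|_1$, and hence
\begin{equation}\label{eq:supC}
\sup|\Ca v|\le\|v\|_\infty+\|Q(v')\|_1 .
\end{equation}
For Lipschitz $v$, approximate $v'$ in $L^2$ by Laurent polynomials. Since $\int v'\,d\tau=0$, we may delete their terms in $1/\tau$. Suitable primitives then converge uniformly to $v$. As $Q$ is bounded on $L^2$, their Cauchy integrals converge uniformly by \eqref{eq:supC}. This gives the continuity, the jump relation and \eqref{eq:supC} for $v$.

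Integration by parts gives $(\Ca v)'=\Ca(v')$. Together with $\int v'\,d\tau=0$, this yields the second identity in \eqref{eq:Cv}.

Under the last assumptions, $\int_{\Gamma(t,2r)}|Q(v')|\lesssim r^{1/2}\|v'\|_2\lesssim1$. For $|x-t|>2r$, the cancellation of $v'$ gives $|Q(v')(x)|\lesssim r|x-t|^{-2}$. The Carleson condition now shows that $\|Q(v')\|_1\lesssim1$, and \eqref{eq:supC} applies.
\end{proof}

\begin{lemma}\label{lem:local}
Let $a\in\Os_t$ be invertible and $r>0$. On $\{\tau\in\Gamma:r/16<|\tau-t|<16r\}$ there is a continuous branch $\widetilde h$ of $\log a$ with $|\widetilde h|\lesssim1$. Let $\chi:\C\to[0,1]$ vanish unless $r/16<|z-t|<16r$ and have Lipschitz constant $\lesssim1/r$. Then $\chi\widetilde h$ is Lipschitz on $\Gamma$, and $|\Ca(\chi\widetilde h)|\lesssim1$.
\end{lemma}

\begin{proof}
Each component of the set is an arc of length $\lesssim r$ on which $|h'|\lesssim1/r$. Since $\Re h$ is bounded, we obtain $\widetilde h$ by subtracting a suitable multiple of $2\pi i$ on each component. The function $\chi\widetilde h$ vanishes at the ends of these arcs and has derivative $O(1/r)$. Hence Lemma \ref{lem:Lip} applies.
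\end{proof}

We shall use Painlev\'e's theorem twice: a continuous function on an open set that is holomorphic off $\Gamma$ is holomorphic throughout that set.

\begin{proof}[Proof of Theorem \ref{thm:Omega}]
\emph{The construction.} For $\delta>0$, choose a Lipschitz $v$ that equals $h$ outside $\Gamma(t,\delta)$. The function
\[
(z-t)^{-1}\,\Ca[\psi-(\tau-t)v'](z)
\]
is holomorphic for $|z-t|>\delta$ and is $O(|z|^{-2})$ at infinity. It therefore has a primitive $\Theta_v$ there that vanishes at infinity. Put
\begin{equation}\label{eq:H}
H(z):=\Ca v(z)+\Theta_v(z)\qquad(|z-t|>\delta,\ z\notin\Gamma).
\end{equation}
By \eqref{eq:Cv}, $(z-t)H'=\Ca\psi$. For two choices of $(\delta,v)$, the difference of the resulting functions is holomorphic outside the larger disc, has derivative zero and vanishes at infinity. So $H$ is well defined on $\C\setminus\Gamma$. By Lemma \ref{lem:Lip}, it has continuous boundary values away from $t$, with $H_+-H_-=h$. The function $\Omega:=e^{-H}$ satisfies \eqref{eq:Omega}.

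\emph{The oscillation on an annulus.} Apply Lemma \ref{lem:local} with $r=r_j$ and with $\chi=1$ on the annulus $r/4<|z-t|<2r$. Put $\widetilde v:=\chi\widetilde h$ and $\Psi:=\Omega e^{\Ca\widetilde v}$, so that $|\Psi|\sim|\Omega|$. In that annulus, $\Psi_+=\Psi_-$ on $\Gamma$. Hence $\Psi$ is holomorphic and has no zeros there. Moreover,
\[
(z-t)\Psi'/\Psi=\Ca[(\tau-t)\widetilde v'-\psi].
\]
The density on the right is bounded, vanishes in the annulus, and equals $-\psi$ outside $\Gamma(t,16r)$.

Let $z\in\mathbb A_j$. The part of the integral over $\Gamma(t,16r)$ is $O(1)$. In the remaining part, replacing $(\tau-z)^{-1}$ by $(\tau-t)^{-1}$ costs $O(1)$ by the Carleson condition. Thus
\[
(z-t)\Psi'(z)/\Psi(z)=-w_j+O(1)\qquad(z\in\mathbb A_j).
\]
If the $w_j$ are bounded, it follows that all values of $|\Psi|$ on $\mathbb A_j$ are comparable. The same is then true of all values of $|\Omega_+|$ and $|\Omega_-|$ there.

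\emph{The size on an annulus.} Use \eqref{eq:H} with $\delta<r_{j+1}$, and let $s\in(r_{j+1},r_j)$. On the circle $|z-t|=s$, the function $\Theta_v$ has mean zero. The function $(\tau-z)^{-1}$ has mean $(\tau-t)^{-1}$ if $|\tau-t|>s$, and mean zero if $|\tau-t|<s$. By Fubini's theorem, for almost every $s$ the mean of $H$ is
\[
\frac1{2\pi i}\int_{|\tau-t|>s}\frac{h(\tau)}{\tau-t}\,d\tau .
\]
Taking real parts and letting $s\downarrow r_{j+1}$, we find that $|\Omega_\pm|\sim\rho_{j+1}$ on $\mathbb A_j$. Consecutive annuli meet, so $\rho_{j+1}\sim\rho_j$. This establishes \eqref{eq:size} and Theorem \ref{thm:Omega}.
\end{proof}

\section{The Fredholm criterion}\label{sec:main}

Fix $t\in\Gamma$ and write $A_j:=A_{\Gamma_j}$. By Lemma \ref{lem:Ap}\eqref{it:doubling}, the sequence $(A_j)$ is regular and $|A_je|\sim\nu_{\Delta_j}(e)$. Suppose that $a\in\Os_t$ is invertible and the $w_j$ are bounded. Then Theorem \ref{thm:Omega} shows that the sequence $B_j:=\rho_jA_j$ is also regular, and that
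\begin{equation}\label{eq:Bj}
|B_je|\sim\|\one_{\Delta_j}\Omega_+e\|_X .
\end{equation}
We denote its dichotomy spectrum by $\Sigma_t(a,V)=\bigcup_\ell[\alpha_\ell,\beta_\ell]$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a Carleson Jordan curve, $p\in(1,\infty)$, $V\in\A_p$ and $a\in\Os_t$. Then $aP+Q$ is Fredholm on $L^p(V)$ if and only if
\begin{enumerate}[\rm(i)]
\item\label{m1} $\inf|a|>0$;
\item\label{m2} $\sup_j|w_j|<\infty$;
\item\label{m3} $\Sigma_t(a,V)\cap\Z=\varnothing$.
\end{enumerate}
In this case, with $\kappa_\ell:=\lfloor\alpha_\ell\rfloor$,
\begin{equation}\label{eq:defect}
\dim\ker(aP+Q)=\sum_{\ell=1}^m\max(\kappa_\ell,0),\qquad
\dim\operatorname{coker}(aP+Q)=\sum_{\ell=1}^m\max(-\kappa_\ell,0).
\end{equation}
\end{theorem}

We prove sufficiency in Subsection \ref{ss:suff} and necessity in Subsections \ref{ss:wind} and \ref{ss:nec}. Several singular points are handled in Subsection \ref{ss:several}.

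\subsection{Sufficiency}\label{ss:suff}

Assume \eqref{m1} through \eqref{m3}, and let $E_n$ and $\pi_n$ be given by Corollary \ref{cor:split}. Define
\[
R(z):=\sum_n(z-t)^{-n}\pi_n,\qquad U:=\Omega_+VR .
\]
All sums over $n$ are finite. Estimate \eqref{eq:proj} controls the $\pi_n$ only for the norms $\nu_{\Gamma_j}$, and not on small balls away from $t$. On such balls, the smoothness of $R$ will compensate for this.

\begin{proposition}\label{prop:U}
The function $U$ is a matrix weight in $\A_p$.
\end{proposition}

\begin{proof}
\emph{The balls $\Gamma_J$.} For $e\in E_n$, \eqref{eq:Bj} and the upper bound in \eqref{eq:rates} give
\begin{equation}\label{eq:U1}
\|\one_{\Gamma_J}Ue\|_p^p\sim\sum_{j\ge J}r_j^{-np}|B_je|^p\lesssim r_J^{-np}|B_Je|^p .
\end{equation}
Let $j\ge J$. We use in turn the lower bound in \eqref{eq:rates}, the identity $\pi_nR=(\tau-t)^{-n}\pi_n$ together with \eqref{eq:proj}, and Lemma \ref{lem:Ap}\eqref{it:strong} on $\Gamma_j$. This yields
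\begin{equation}\label{eq:U2}
\begin{split}
r_J^{-n-1}\int_{\Delta_j}|B_J\pi_nf|
&\lesssim2^{-\varepsilon(j-J)}r_j^{-n-1}\int_{\Delta_j}|B_j\pi_nf|\\
&\lesssim2^{-\varepsilon(j-J)}r_j^{-1}\int_{\Delta_j}|B_jRf|
\lesssim2^{-\varepsilon(j-J)}\|\one_{\Delta_j}Uf\|_p .
\end{split}
\end{equation}
For $J=0$, these estimates show that $|U|\in L^p$ and $\|f\|_1\lesssim\|Uf\|_p$. The latter implies $|U^{-1}|\in L^{p'}$. For general $J$, summing \eqref{eq:U2} over $j$ and using \eqref{eq:U1}, we get
\[
\Big\|\one_{\Gamma_J}U\fint_{\Gamma_J}f\Big\|_p\lesssim\sum_nr_J^{-n-1}\int_{\Gamma_J}|B_J\pi_nf|\lesssim\|\one_{\Gamma_J}Uf\|_p .
\]

\emph{General balls.} Let $K=\Gamma(x,s)$, and let $j$ be the largest index with $K\subset\Gamma_j$. If $s>|x-t|/4$, then $|K|\sim|\Gamma_j|$, and the estimate for $K$ follows from that for $\Gamma_j$.

If $s\le|x-t|/4$, then $|\tau-t|\sim r_j$ and $|\Omega_+|\sim\rho_j$ on $K$. Put $g:=\one_KRf$. For $\tau,\zeta\in K$,
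\[
R(\tau)f(\zeta)=g(\zeta)+\sum_n\bigg[\Big(\frac{\zeta-t}{\tau-t}\Big)^n-1\bigg]\pi_ng(\zeta),
\]
and the scalars in brackets are $O(s/r_j)$. By Minkowski's inequality,
\[
\Big\|\one_KVR\fint_Kf\Big\|_p\lesssim\nu_K\Big(\fint_Kg\Big)+\frac s{r_j}\sum_n\fint_K\nu_K(\pi_ng(\zeta))\,|d\zeta| .
\]
By \eqref{eq:proj}, $\nu_K(\pi_ne)\le\nu_{\Gamma_j}(\pi_ne)\lesssim\nu_{\Gamma_j}(e)$. Since $s/r_j\sim|K|/|\Gamma_j|$, the last term is bounded by a multiple of $\fint_{\Gamma_j}\nu_{\Gamma_j}(g(\zeta))\,|d\zeta|$. Hence both terms are $\lesssim\|Vg\|_p$, by \eqref{eq:Ap} and Lemma \ref{lem:Ap}\eqref{it:strong}. Multiplying by $\rho_j$ gives \eqref{eq:Ap} for $U$ on $K$.
\end{proof}

\begin{proof}[Proof of the sufficiency part of Theorem \ref{thm:main}]
By Proposition \ref{prop:U}, the results of Section \ref{sec:weights} apply to $Y:=L^p(U)$. Let $Y_+:=PY$ and $Y_-:=QY$, and let $Z$ be the closed span in $Y$ of
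\[
\{\tau^ke:\ n\in\Z,\ e\in E_n,\ k<n\}.
\]
The maps $J_\pm f:=\Omega_\pm Rf$ are isomorphisms from $Y$ onto $X$, with $J_-=aJ_+$. We claim that
\begin{equation}\label{eq:J}
J_+Y_+=X_+,\qquad J_-Z=X_- .
\end{equation}
For large $M$, both $J_+$ and $J_+^{-1}$ map $\mathcal A_+^M$ into $\mathcal A_+$, because $\Omega^{\pm1}$ and $R^{\pm1}$ have at most power growth at $t$. The first identity follows from Lemma \ref{lem:dense} for $U$ and for $V$.

For the second, let $\mathcal Z^M$ consist of the functions $f$ such that $z^{-n}\pi_nf\in\mathcal A_-^M$ for all $n$. The proof of Lemma \ref{lem:dense} shows that $\mathcal Z^M$ is a dense subspace of $Z$. Since $\Omega(\infty)=1$, we have $J_-\mathcal Z^M\subset\mathcal A_-$ and $J_-^{-1}\mathcal A_-^M\subset\mathcal Z^0$ for large $M$. This proves \eqref{eq:J}.

For $f\in Y_+$ and $g\in Z$, we now have
\[
(aP+Q)(J_+f+J_-g)=J_-(f+g).
\]
Up to isomorphisms, $aP+Q$ is therefore the addition map $Y_+\times Z\to Y$.

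Choose $N\ge\max_\ell|\kappa_\ell|$. The bounded projections $\tau^NP\tau^{-N}$ and $\tau^{-N}Q\tau^N$ give a topological decomposition
\[
Y=\tau^NY_+\oplus\operatorname{span}\{\tau^ke:\ e\in\C^m,\ -N\le k<N\}\oplus\tau^{-N}Y_- .
\]
The space $Y_+$ is the first summand plus the monomials with $0\le k<N$. The space $Z$ is the last summand plus the monomials $\tau^ke$ with $e\in E_n$ and $-N\le k<n$. Hence $Y_+\cap Z$ is spanned by the $\tau^ke$ with $e\in E_n$ and $0\le k<n$. Likewise, $Y_+ +Z$ is closed and has a complement spanned by the $\tau^ke$ with $e\in E_n$ and $n\le k<0$. This proves that $aP+Q$ is Fredholm and that \eqref{eq:defect} holds.
\end{proof}

\subsection{The necessity of bounded winding}\label{ss:wind}

If $aP+Q$ is Fredholm, then \eqref{m1} holds by Lemma \ref{lem:Toep}\eqref{it:below}. To obtain \eqref{m2}, we replace $a$ near $t$ by a continuous coefficient and test on the kernel of the modified operator.

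\begin{proposition}\label{prop:wind}
If $a\in\Os_t$ and $aP+Q$ is Fredholm on $X$, then $\sup_j|w_j|<\infty$.
\end{proposition}

\begin{proof}
There is a closed subspace $X_0\subset X$ of finite codimension $d$ such that
\begin{equation}\label{eq:below}
\|g\|_X\lesssim\|(aP+Q)g\|_X\qquad(g\in X_0).
\end{equation}
Fix $e\ne0$ and $r=r_j$. Apply Lemma \ref{lem:local} with $\chi=0$ for $|z-t|\le r$ and $\chi=1$ for $2r\le|z-t|\le8r$, and put $\widetilde v:=\chi\widetilde h$. Define $b:=e^{\widetilde v}$ on $\Gamma(t,8r)$ and $b:=a$ elsewhere. Then $b$ is Lipschitz on $\Gamma$, $|b|\sim1$, and $b=a$ outside $\Gamma(t,2r)$. Its winding number satisfies
\begin{equation}\label{eq:windb}
-N:=\wind b=w_j+O(1).
\end{equation}

We show that $N$ is bounded from above, and may assume that $N>d$. Write $b=\tau^{-N}e^v$ with $v$ Lipschitz. For a polynomial $q$ of degree less than $N$, put
\[
F:=qe^{-\Ca v}\quad\text{in }D^+,\qquad F:=z^{-N}qe^{-\Ca v}\quad\text{in }D^- .
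\]
Then $F_\pm\in\mathcal A_\pm$ and $bF_+=F_-$. With $f:=F_+-F_-$, we have $F=\Ca f$ and
\begin{equation}\label{eq:err}
(aP+Q)(fe)=(a-b)F_+e .
\end{equation}
The admissible $q$ that are divisible by $(z-t)^{N-d-1}$ form a space of dimension $d+1$. We can therefore choose such a $q\neq0$ with $fe\in X_0$, and then $f\ne0$.

The function $\Psi:=Fe^{\Ca\widetilde v}$ satisfies $|\Psi|\sim|F|$, uniformly in $j$ and $q$. It has no jump across $\Gamma$ in the disc $|z-t|<8r$. So it is holomorphic there, with a zero of order at least $N-d-1$ at $t$. The Schwarz lemma, the mean value inequality and $F=\Ca f$ give
\begin{align*}
\sup_{|z-t|\le2r}|\Psi|&\lesssim2^{-N}\sup_{|z-t|\le4r}|\Psi|\\
&\lesssim\frac{2^{-N}}{r^2}\iint_{|z-t|<8r}|F|\,dx\,dy
\lesssim2^{-N}\int_\Gamma\frac{|f(\tau)|}{r+|\tau-t|}\,|d\tau| .
\end{align*}
The right side of \eqref{eq:err} is supported in $\Gamma(t,2r)$. By \eqref{eq:below} and parts \eqref{it:doubling} and \eqref{it:tails} of Lemma \ref{lem:Ap},
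\[
\|fe\|_X\lesssim\nu_{\Gamma(t,2r)}(e)\sup_{|z-t|\le2r}|\Psi|\lesssim2^{-N}\|fe\|_X .
\]
Thus $N$ is bounded from above, independently of $j$.

By \eqref{eq:windb}, $\Re w_j$ is bounded from below and $\Im w_j$ is bounded. By Lemma \ref{lem:Toep}\eqref{it:adj}, the same argument applies to $1/a$, whose truncated winding numbers are $-w_j$. The proposition follows.
\end{proof}

\subsection{The necessity of the dichotomy}\label{ss:nec}

Our test functions will have poles near $t$ and well away from $\Gamma$. There is $c\in(0,\frac1{16}]$ such that each $\mathbb A_j$ contains a point $z_j$ with $\operatorname{dist}(z_j,\Gamma)\ge2cr_j$. Indeed, $\Gamma(t,2r_j)$ is covered by $O(1/c)$ discs of radius $cr_j$, so its $2cr_j$-neighbourhood has area $O(cr_j^2)$. The point $z_j$ may lie on either side of $\Gamma$, which is harmless in view of \eqref{eq:size}. For $\tau\in\Gamma$ and $|z-z_j|\le cr_j$, we have
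\begin{equation}\label{eq:poles}
|\tau-z|\sim r_j+|\tau-t| .
\end{equation}

\begin{proof}[Proof of the necessity part of Theorem \ref{thm:main}]
Let $aP+Q$ be Fredholm. We already know \eqref{m1} and \eqref{m2}. Fix $n\in\Z$, on which constants may now depend, and write $\mu_i(e):=r_i^{-n}|B_ie|$. By Theorem \ref{thm:dich}, we get $n\notin\Sigma_t(a,V)$ once we prove \eqref{eq:sum} for the matrices $r_i^{-n}B_i$.

Fix a positive integer $M>-n$ so large that $\mu_{i\pm1}\le2^{M-1}\mu_i$ and $(z-t)^{M-n}\Omega(z)\to0$ as $z\to t$. For $j\ge1$ and $k\ge j+2$, let
\[
\phi(z):=(z-t)^{-n}\bigg(\frac{r_j(z-t)}{(z-z_j)(z-z_k)}\bigg)^M .
\]
Given $e\in\C^m$, put
\[
\sigma:=\Big(\sum_{i=j}^k\mu_i(e)^p\Big)^{1/p},\qquad\delta:=\mu_j(e)+\mu_k(e)\le2\sigma .
\]
By \eqref{eq:poles}, $|\phi|\sim r_i^{-n}2^{-M\operatorname{dist}(i,[j,k])}$ on $\Delta_i$. Hence \eqref{eq:Bj} and the choice of $M$ give
\begin{equation}\label{eq:phi}
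\|\Omega_+\phi e\|_X\sim\sigma,\qquad\|\one_{\Gamma\setminus\Gamma_j}\Omega_+\phi e\|_X\lesssim\delta .
\end{equation}

For $i\in\{j,k\}$, let $q_i$ be the principal part of $\Omega\phi$ at $z_i$. On the circle $|z-z_i|=cr_i$, we have $|z-t|\sim r_i$, and the distance to the other pole is comparable to $r_j$. Hence $|\Omega\phi|\lesssim\rho_ir_i^{-n}$ on this circle. Cauchy's formula and \eqref{eq:poles} give
\[
|q_i(\tau)|\lesssim\rho_ir_i^{-n}\frac{r_i}{r_i+|\tau-t|}\qquad(\tau\in\Gamma).
\]
By Lemma \ref{lem:Ap}\eqref{it:tails}, $\|q_ie\|_X\lesssim\mu_i(e)\le\delta$.

Let $q^\pm$ be the sum of those $q_i$ whose pole lies in $D^\pm$. Then $g_\pm:=\Omega_\pm\phi-q^\pm$ belongs to $\mathcal A_\pm$. For $f:=(g_+-g_-)e$, the relation $a\Omega_+=\Omega_-$ yields
\[
Pf=g_+e,\qquad(aP+Q)f=(q^--aq^+)e .
\]
Combining this with \eqref{eq:phi} and the boundedness of $P$, we obtain
\begin{equation}\label{eq:test}
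\|(aP+Q)f\|_X+\|\one_{\Gamma\setminus\Gamma_j}f\|_X\lesssim\delta,\qquad
\|f\|_X\lesssim\sigma\lesssim\|f\|_X+\delta .
\end{equation}

Suppose that \eqref{eq:sum} fails for every $C$ and $j_0$. Then there is a sequence of triples $(j,k,e)$ with $j\to\infty$, $\sigma=1$ and $\delta\to0$. Eventually $k\ge j+2$. By \eqref{eq:test}, the corresponding functions satisfy $\|f\|_X\sim1$ and $(aP+Q)f\to0$. Since $aP+Q$ is Fredholm, a subsequence converges in norm to a nonzero limit. But \eqref{eq:test} also shows that this limit vanishes outside every neighbourhood of $t$. The contradiction proves \eqref{m3}, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:one}
For $a=1$, the operator is the identity. Theorem \ref{thm:main} then shows that the dichotomy spectrum of $(A_j)$ lies in $(0,1)$, so that $s_1(j,k)/s_m(j,k)\lesssim2^{k-j}$. This ratio is the same for $(\rho_jA_j)$. Hence $\alpha_m\le\alpha_1+1$ and $\kappa_m\le\kappa_1+1$ in Theorem \ref{thm:main}. By \eqref{eq:defect}, a Fredholm operator $aP+Q$ with $a\in\Os_t$ is therefore injective or surjective.
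\end{remark}

\subsection{Several singular points}\label{ss:several}

Let $\Lambda\subset\Gamma$ be finite. Suppose that $a$ is bounded and locally Lipschitz on $\Gamma\setminus\Lambda$, with $|a'(\tau)|\lesssim\operatorname{dist}(\tau,\Lambda)^{-1}$. By Lemma \ref{lem:Toep}\eqref{it:below}, Fredholmness requires $\inf|a|>0$. In that case, choose invertible functions $a_t\in\Os_t$ that agree with $a$ near $t$, for $t\in\Lambda$. The quotient $a/\prod_ta_t$ is continuous and has no zeros, so the next theorem applies with $a_0=1$.

\begin{theorem}\label{thm:several}
Let $a=a_0\,c\prod_{t\in\Lambda}a_t$, where each $a_t\in\Os_t$ is invertible, $c$ is continuous and has no zeros, and $a_0\in L^\infty$ is continuous at the points of $\Lambda$, with $\|a_0-1\|_\infty<1/\|P\|$. Then $aP+Q$ is Fredholm on $L^p(V)$ if and only if each $a_t$ satisfies \eqref{m2} and \eqref{m3} of Theorem \ref{thm:main}. In this case,
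\[
\ind(aP+Q)=-m\wind c+\sum_{t\in\Lambda}\sum_{\ell=1}^m\kappa_{t,\ell},
\]
where the $\kappa_{t,\ell}$ are the integers that Theorem \ref{thm:main} attaches to $a_t$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:Toep}\eqref{it:prod}, the operators $T(a_0)$, $T(c)$ and $T(a_t)$ commute modulo compact operators, and their product agrees with $T(a)$ modulo compact operators. So $T(a)$ is Fredholm if and only if all of them are, and then the indices add. The operator $T(a_0)$ is invertible by a Neumann series. It remains to apply Lemma \ref{lem:Toep}\eqref{it:cont} and Theorem \ref{thm:main}.
\end{proof}

\section{Piecewise continuous coefficients}\label{sec:PC}

Let $PC$ be the algebra of bounded functions that have one-sided limits $a(t\pm0)$ at every point, where $t-0$ precedes $t$ in the orientation of $\Gamma$. We normalise by $a(t)=a(t+0)$. Subsection \ref{ss:leaves} describes the essential spectrum of $T(a)$ for $a\in PC$, and Subsection \ref{ss:symbol} treats the generated algebra.

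\subsection{The leaves of a matrix weight}\label{ss:leaves}

For $t\in\Gamma$ and $\gamma\in\C$, let $g_{t,\gamma}(\tau):=\tau^{-\gamma}$, with a branch that is continuous on $\Gamma\setminus\{t\}$. Then
\begin{equation}\label{eq:jump}
g_{t,\gamma}(t-0)/g_{t,\gamma}(t+0)=e^{-2\pi i\gamma}.
\end{equation}
This is an invertible element of $\Os_t$ with bounded $w_j$, and $\psi=-\gamma(1-t/\tau)$. By \eqref{eq:Omega}, $\Omega_+$ is a constant multiple of $(z-t)^\gamma$.

Choose a continuous branch of $\arg(\tau-t)$ on $\Gamma\setminus\{t\}$ and points $\tau_j\in\Delta_j$, and put $\eta_j:=e^{-\arg(\tau_j-t)}$. Then \eqref{eq:size} reads
\begin{equation}\label{eq:rhoPC}
\rho_j\sim r_j^{\Re\gamma}\,\eta_j^{\Im\gamma}.
\end{equation}
In particular, $\eta_{j+1}\sim\eta_j$, and the choice of the $\tau_j$ is immaterial.

\begin{definition}
For $x\in\R$, let $\alpha_{t,\ell}(x)$ and $\beta_{t,\ell}(x)$ be the indices of the sequence $(\eta_j^xA_j)_j$. Put
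\[
Y_{t,\ell}:=\{x+iy:\ \alpha_{t,\ell}(x)\le y\le\beta_{t,\ell}(x)\}.
\]
The \emph{$\ell$-th leaf} between $z_1,z_2\in\C$ is
\[
\mathcal L_{t,\ell}(z_1,z_2):=\{z_1,z_2\}\cup\Big\{\frac{z_2\zeta-z_1}{\zeta-1}:\ \zeta\in e^{2\pi Y_{t,\ell}}\Big\}.
\]
\end{definition}

\begin{lemma}\label{lem:leaf}
The function $\alpha_{t,\ell}$ is concave, $\beta_{t,\ell}$ is convex, and $0<\alpha_{t,\ell}(0)\le\beta_{t,\ell}(0)<1$.
\end{lemma}

\begin{proof}
If $s_\ell(j,k)$ are the singular values for $(A_j)$, then those for $(\eta_j^xA_j)$ are $(\eta_k/\eta_j)^xs_\ell(j,k)$. Taking geometric means shows that the pairs $(x,\alpha)$ with $(\eta_k/\eta_j)^xs_\ell(j,k)\lesssim2^{-\alpha(k-j)}$ form a convex set. The same holds for the reverse inequality. The bounds at $x=0$ are contained in Remark \ref{rem:one}.
\end{proof}

Thus $1\notin e^{2\pi Y_{t,\ell}}$, and each $\mathcal L_{t,\ell}$ is a leaf in the sense of \cite{BK97}. Our functions include the summand $1/p$, which is written separately there.

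\begin{theorem}\label{thm:PC}
For $a\in PC$, the essential spectrum of $T(a)$ on $PL^p(V)$ is
\[
\bigcup_{t\in\Gamma}\ \bigcup_{\ell=1}^m\mathcal L_{t,\ell}\big(a(t-0),a(t+0)\big).
\]
If $T(a)$ is Fredholm and $a=c\prod_{t\in\Lambda}g_{t,\gamma_t}$, with $\Lambda$ finite and $c$ continuous, then
\[
\ind T(a)=-m\wind c+\sum_{t\in\Lambda}\sum_{\ell=1}^m\big\lfloor\Re\gamma_t+\alpha_{t,\ell}(\Im\gamma_t)\big\rfloor .
\]
\end{theorem}

\begin{proof}
Let $Y_t:=\bigcup_\ell Y_{t,\ell}$. Replacing $a$ by $a-\lambda$, we must show that $T(a)$ is Fredholm if and only if
\begin{equation}\label{eq:PCcond}
a(t\pm0)\ne0\quad\text{and}\quad a(t-0)/a(t+0)\notin e^{2\pi Y_t}
\end{equation}
for every $t\in\Gamma$. By \eqref{eq:rhoPC},
\[
\Sigma_t(g_{t,\gamma},V)=\Re\gamma+\bigcup_\ell\big[\alpha_{t,\ell}(\Im\gamma),\beta_{t,\ell}(\Im\gamma)\big].
\]
This set avoids $\Z$ exactly when $e^{-2\pi i\gamma}\notin e^{2\pi Y_t}$.

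Suppose first that no one-sided limit of $a$ vanishes, so that $\inf|a|>0$. For small $\delta>0$, let $\Lambda$ be any finite set containing all points with $|a(t-0)/a(t+0)-1|\ge\delta$. By \eqref{eq:jump}, we can choose the $\gamma_t$ so that $b:=a/\prod_{t\in\Lambda}g_{t,\gamma_t}$ is continuous at the points of $\Lambda$. Every point $x$ has a neighbourhood in which $|b/b(x)-1|<2\delta$. A partition of unity therefore gives a continuous $c$ with $|c/b-1|=O(\delta)$.

For small $\delta$, Theorem \ref{thm:several} applies with $a_0:=b/c$. It shows that $T(a)$ is Fredholm if and only if \eqref{eq:PCcond} holds on $\Lambda$. Since any point can be added to $\Lambda$, this proves the criterion. The same theorem gives the index formula.

Suppose now that a one-sided limit vanishes at $t$. Approximate $a$ uniformly by a step function without zeros, two different steps of which meet at $t$. One of these two steps has a small value. The set $e^{2\pi Y_t}$ contains numbers of every positive modulus, so we can rotate the small value to violate \eqref{eq:PCcond} at $t$. Thus $T(a)$ is a norm limit of operators that are not Fredholm, and is not Fredholm either.
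\end{proof}

\begin{remark}
For $m=1$, Theorem \ref{thm:PC} recovers the description by leaves of \cite{BK97,BK99}. If $\Gamma$ is smooth at $t$, then $\eta_j\sim1$ and the functions $\alpha_{t,\ell}$ and $\beta_{t,\ell}$ are constant. A jump then contributes a union of $m$ horns of the kind found in \cite{Spi}.
\end{remark}

\subsection{The symbol calculus}\label{ss:symbol}

Let $\mathfrak A$ be the closed algebra of operators on $L^p(V)^N$ generated by $S$ and the $N\times N$ matrices with entries in $PC$. Once the local spectra are known, the method of \cite[Chapter 8]{BK97} applies to $\mathfrak A$. It rests on two general results, both recalled in \cite[Section 5]{Kar08}. Let $\mathcal B$ be a unital Banach algebra.

The first is the \emph{Allan--Douglas local principle}. Given a closed central subalgebra containing the unit, an element of $\mathcal B$ is invertible if and only if it is invertible modulo each closed ideal generated by a maximal ideal of that subalgebra.

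The second is the \emph{two projections theorem} \cite{FRS,GK93}. Let $\mathsf p,\mathsf q\in\mathcal B$ be idempotents commuting with a unital copy of $\C^{N\times N}$. Suppose that $0$ and $1$ are not isolated points of the spectrum of
\[
\mathsf x:=\mathsf{pqp}+(1-\mathsf p)(1-\mathsf q)(1-\mathsf p).
\]
Then, for each $z$ in this spectrum, the assignments
\[
c\mapsto I_2\otimes c,\quad
\mathsf p\mapsto\begin{pmatrix}1&0\\0&0\end{pmatrix}\otimes I_N,\quad
\mathsf q\mapsto\Pi_z\otimes I_N,\quad
\Pi_z:=\begin{pmatrix}z&\sqrt{z(1-z)}\\ \sqrt{z(1-z)}&1-z\end{pmatrix},
\]
extend to a homomorphism of the closed algebra that these elements generate. An element of that algebra is invertible in $\mathcal B$ if and only if all its images are invertible.

\begin{corollary}\label{cor:symbol}
For $t\in\Gamma$ and $z\in\mathcal L_t:=\bigcup_\ell\mathcal L_{t,\ell}(0,1)$, the assignments
\[
S\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix}\otimes I_N,\qquad
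a\mapsto\Pi_z\otimes a(t+0)+(I_2-\Pi_z)\otimes a(t-0)
\]
extend to a homomorphism $\sigma_{t,z}:\mathfrak A\to\C^{2N\times2N}$. An operator $A\in\mathfrak A$ is Fredholm if and only if $\det\sigma_{t,z}(A)\ne0$ for all $t\in\Gamma$ and $z\in\mathcal L_t$.
\end{corollary}

\begin{proof}
Let $\mathcal B$ be the commutant of $C(\Gamma)$ in the Calkin algebra of $L^p(V)^N$. It is inverse closed and contains the image of $\mathfrak A$. Let $\mathcal B_t$ be its quotient by the closed ideal generated by the continuous functions vanishing at $t$. In $\mathcal B_t$, let $\mathsf p$ be the image of $P$, and $\mathsf q$ that of the indicator of a short arc starting at $t$. A coefficient $a$ has the image $a(t+0)\mathsf q+a(t-0)(1-\mathsf q)$. Since $0$ and $1$ are accumulation points of $\mathcal L_t$, it suffices to show that the spectrum of $\mathsf x$ in $\mathcal B_t$ agrees with $\mathcal L_t$ outside $\{0,1\}$.

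Let $\lambda\notin\{0,1\}$. Choose a scalar $a\in PC$ that is continuous except at $t$, has $a(t-0)=0$ and $a(t+0)=1$, and omits the values $\lambda$ and $1-\lambda$. The operator
\[
D:=P(a-\lambda)P+Q(1-a-\lambda)Q
\]
has the image $\mathsf x-\lambda$ in $\mathcal B_t$, and an invertible image in every other local algebra. Hence $\mathsf x-\lambda$ is invertible if and only if $D$ is Fredholm. By \eqref{eq:equiv}, this means that $T(a-\lambda)$ and $T(1/(1-a-\lambda))$ are Fredholm. Both symbols have the jump ratio $-\lambda/(1-\lambda)$ at $t$. By \eqref{eq:PCcond}, the condition is $\lambda\notin\mathcal L_t$, as required.
\end{proof}

\section{Examples and sharpness}\label{sec:examples}

We first evaluate the criterion in a model where all three oscillations can be seen.

\begin{example}\label{ex:three}
Let $m=1$. Suppose that, near $t$, the curve consists of the two spirals
\[
\tau=t\pm e^{-s+i\vartheta(s)}\qquad(s\ge s_0),
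\]
where $\vartheta$ is real and Lipschitz. On both spirals, let $V\in\A_p$ equal $\exp(-\int_{s_0}^s\lambda)$, with $\lambda$ real and bounded. Let $a\in\Os_t$ be invertible, with $h=2\pi i\gamma(s)$ on the outgoing spiral and $h=0$ on the incoming one. Here $\gamma$ is Lipschitz and $\Im\gamma$ is bounded.

For large $j$, put $s_j:=\log(1/r_j)$. Then $w_j=-\gamma(s_j)$, so condition \eqref{m2} of Theorem \ref{thm:main} says that $\gamma$ is bounded. Assume this. Since $d\tau/(\tau-t)=(-1+i\vartheta')\,ds$, we find that
\[
B_j\sim\exp\Big(-\int_{s_0}^{s_j}\xi(s)\,ds\Big),\qquad \xi:=\frac1p+\lambda+\Re\gamma+\vartheta'\Im\gamma .
\]
Hence $\Sigma_t(a,V)=[\xi_-,\xi_+]$, where
\[
\xi_-:=\lim_{L\to\infty}\inf_{s\ge s_0}\frac1L\int_s^{s+L}\xi,\qquad
\xi_+:=\lim_{L\to\infty}\sup_{s\ge s_0}\frac1L\int_s^{s+L}\xi .
\]

If $\xi$ oscillates slowly, this interval is the set of its partial limits, which is the answer obtained by freezing the data. In general, freezing gives the wrong answer. Take $\lambda=\vartheta=0$ and $\gamma(s)=\sin s$. Then $\xi$ takes integer values on arbitrarily small scales, but $\Sigma_t(a,V)=\{1/p\}$ and $aP+Q$ is invertible. On the other hand, $\gamma(s)=s$ gives an invertible $a\in\Os_t$ for which $aP+Q$ is not Fredholm for any $p$ or $V\in\A_p$.
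\end{example}

The last example shows that the number $m$ of leaves is attained, and that Remark \ref{rem:one} does not extend to two singular points.

\begin{example}
Let $\Gamma$ be the unit circle, and let
\[
V(\tau)=\operatorname{diag}\big(|\tau-1|^{\lambda_1},\ldots,|\tau-1|^{\lambda_m}\big),\qquad-1/p<\lambda_1<\cdots<\lambda_m<1/p' .
\]
Then $\alpha_{1,\ell}=\beta_{1,\ell}\equiv1/p+\lambda_\ell$. A jump at $1$ therefore contributes $m$ circular arcs that meet only at their endpoints.

Next take $p=m=2$ and
\[
V(\tau)=\operatorname{diag}\big(|\tau-1|^{1/4},|\tau+1|^{-1/4}\big),\qquad a=g_{1,3/8}\,g_{-1,-3/8}.
\]
By Theorem \ref{thm:PC}, $T(a)$ has index $\lfloor\frac98\rfloor+\lfloor\frac18\rfloor=1$ on the first coordinate and $\lfloor\frac78\rfloor+\lfloor-\frac18\rfloor=-1$ on the second. So $T(a)$ is Fredholm of index zero and is not invertible. For scalar weights, this is excluded by the Coburn--Simonenko theorem \cite{BK97}.
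\end{example}

\end{document}
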